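\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\title[The equation $x^2+q^{2m}=2y^p$]{On the equation $x^2+q^{2m}=2y^p$ for even $m$ and for almost all primes $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diophantine equations, Lehmer numbers, cyclotomic units}
\subjclass[2020]{Primary 11D61; Secondary 11B39, 11N36}

\begin{document}
\maketitle

\section{Introduction}
Equations of the shape
$$
x^2+a^2=2y^n,\qquad \gcd(x,y)=1,\quad n>2,
$$
have been studied by many authors. For $a=1$ see Cohn \cite{C2}, and for other fixed $a$ see Pink and Tengely \cite{PT} and Tengely \cite{T1}. In \cite{T2} Tengely considered the equation $x^2+q^{2m}=2y^p,$ where the odd primes $p,q$ and the exponent $m>0$ are unknown as well. His main theorem says that only finitely many solutions have $p>3$ and $y$ not a sum of two consecutive squares. He also solved the equation for $q=3.$ Abu Muriefah, Luca, Siksek and Tengely \cite{ALST} applied the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV} to $x^2+C=2y^n.$ Zhu, Le and Togb\'e \cite[Corollary 1.2]{ZLT} proved that the finite set in Tengely's theorem is empty. This leaves the case in which $y$ is a sum of two consecutive squares. There $q$ is itself a primitive divisor, so \cite{BHV} gives no contradiction. For a related equation with the single exponent $p=5$ see Laradji, Mignotte and Tzanakis \cite{LMT}.

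The results below need no hypothesis on $y.$ Theorem \ref{main} shows that \emph{there is no solution with $p>3$ and $m$ even}. From this we deduce in Theorem \ref{density} that \emph{for almost all primes $q$ there is no solution at all}, whatever $x,y,m$ and the odd prime $p$ may be. One cannot expect to replace ``almost all'' by ``all but finitely many'', since Schinzel's Hypothesis predicts solutions for infinitely many $q$ (see \cite{T2}). Theorem \ref{explicit} settles the equation with $p>3$ for every $q\equiv\pm9\pmod{20}$ and every $q<100.$ It is natural to conjecture that $p>3$ always forces $m=1.$ Theorem \ref{five} proves this for $p=5.$ For $p\geq7$ and odd $m\geq3$ we have not been able to prove it.

The idea of excluding squares from Lucas and Lehmer sequences by quadratic reciprocity is found in Terjanian \cite{Te} and Rotkiewicz \cite{R}; see also Granville \cite{G}. It is usually applied to sequences with real roots. Here the roots are complex, and the signs of the terms enter the reciprocity law. The main new step, Lemma \ref{parity}, controls these signs for all $p$ and $y$ at once.

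\section{A non-existence result}
By a solution we always mean a tuple $(x,y,q,m,p)$ of positive integers with
\begin{equation}\label{1}
x^2+q^{2m}=2y^p,\qquad \gcd(x,y)=1,\qquad p,q\mbox{ odd primes}.
\end{equation}
Put $q^*=(-1)^{(q-1)/2}q.$

\begin{thm}\label{main}
In every solution of \eqref{1} with $p>3,$ the exponent $m$ is odd and $y$ is a sum of two consecutive squares. Moreover $q^*\equiv1\pmod{4p},$ unless the solution is $(79,5,3,1,5).$
\end{thm}
\begin{rem}
The new assertion is that $m$ is odd. The assertion on $y$ is due to \cite{ZLT}, and the congruence is the usual one for a primitive divisor. The condition $p>3$ is needed, since $351^2+11^4=2\cdot41^3.$
\end{rem}

For odd $e\geq1$ put $\delta_e=(-1)^{(e-1)/2}$ and
$$
g_e(v)=\Im\bigl((1+i)(1-v+\delta_eiv)^e\bigr)\in\Z[v].
$$
The substitution $v\mapsto1-v$ turns $z=1-v+\delta_eiv$ into $\delta_ei\bar z,$ and $(\delta_ei)^e=i.$ Hence
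\begin{equation}\label{sym}
g_e(1-v)=g_e(v),\qquad g_e(0)=g_e(1)=1.
\end{equation}
Let $\eta_j=2\cos(2\pi j/p)$ for $1\leq j\leq(p-1)/2.$ These are conjugate units of the totally real field $K=\Q(\eta_1).$ For real $u,v$ put $a=u+v,$ $b=u-v,$ $y=u^2+v^2$ and $\alpha=(b+ai)/\sqrt2=e^{\pi i/4}(u+iv).$ Then
\begin{equation}\label{L}
\begin{gathered}
\Im\bigl((1+i)(u+\delta_piv)^p\bigr)=\pm aL_p,\\
L_p=\frac{\alpha^p-\bar\alpha^p}{\alpha-\bar\alpha}=\prod_{j=1}^{(p-1)/2}(b^2-a^2-\eta_jy),
\end{gathered}
\end{equation}
where the sign depends only on $p.$ Take $u=1-v,$ so that $y=v^2+(1-v)^2$ and $b^2-a^2=2(y-1).$ Fixing the constant factor at $v=0,$ we obtain
\begin{equation}\label{gamma}
g_p(v)=\prod_{j=1}^{(p-1)/2}\gamma_j,\qquad
\gamma_j=y-\frac{2(y-1)}{\eta_j}=1+(y-1)\frac{\eta_j-2}{\eta_j}.
\end{equation}
In particular $g_p$ has degree $p-1$ and simple roots. If $v\in\Z,$ then $y\equiv1\pmod4,$ and so $\gamma_j\equiv1\pmod4.$

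A Lehmer pair is a pair $(\alpha,\beta)$ of algebraic integers such that $(\alpha+\beta)^2$ and $\alpha\beta$ are coprime non-zero rational integers and $\alpha/\beta$ is not a root of unity. The following is contained in \cite[Theorem 1.4]{BHV} and \cite[Theorem 1]{V}.

\begin{lem}\label{prim}
Let $(\alpha,\beta)$ be a Lehmer pair and $p\geq7$ a prime. If every prime factor of $(\alpha^p-\beta^p)/(\alpha-\beta)$ divides $(\alpha^2-\beta^2)^2,$ then $|(\alpha+\beta)^2|\in\{1,3,5,13,14\}.$
\end{lem}

The next lemma is essentially known \cite{T2,ALST,ZLT}. We prove it in the precise form that we need.

\begin{lem}\label{red}
For every solution with $p>3$ other than $(79,5,3,1,5)$ there is an integer $v\neq0,1$ such that
$$
y=v^2+(1-v)^2,\qquad g_p(v)=(q^*)^m.
$$
Furthermore $q^*\equiv1\pmod{4p}.$
\end{lem}
\begin{proof}
In any solution $x$ and $y$ are odd, $q\nmid xy$ and $y>1.$ Factorization in $\Z[i]$ gives $x+q^mi=(1+i)(u+\delta_piv)^p$ with coprime integers $u,v$ of opposite parity. So $a,b$ are odd and coprime, $a^2+b^2=2y,$ and
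\begin{equation}\label{aL}
q^m=|aL_p|.
\end{equation}
Up to here $p=3$ is allowed.

Suppose $|a|>1.$ Then $q\mid a.$ Now $(\alpha,\bar\alpha)$ is a Lehmer pair with $(\alpha+\bar\alpha)^2=2b^2$ and $(\alpha^2-\bar\alpha^2)^2=-4a^2b^2,$ so Lemma \ref{prim} gives $p=5.$ From \eqref{aL} and $4L_5=5b^4-10a^2b^2+a^4$ we get $L_5\in\{\pm1,\pm5\}.$ Also $L_5=W^2-5b^4$ with $W=(a^2-5b^2)/2\equiv2\pmod4.$ Thus $L_5\equiv-1\pmod{16},$ and so $L_5=-1.$ Then $(2W)^2-5(2b^2)^2=-4,$ which makes $2b^2$ a Fibonacci number. By \cite{C1} the only Fibonacci numbers that are twice a square are $0,2,8.$ Hence $b^2=1$ and $a^2=9,$ and we have the excluded solution.

Therefore $|a|=1.$ After changing the signs of $u$ and $v$ if necessary, $u=1-v$ and $g_p(v)=\pm q^m.$ The sign is determined by $g_p(v)\equiv1\pmod4.$ Finally, $(b+i)/(b-i)$ has order $p$ in the group of elements of norm $1$ in $\Z[i]/(q),$ and this group has order $|q^*-1|.$
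\end{proof}

We write $\langle k\rangle$ for the least non-negative residue of $k$ modulo $p,$ and $\|\xi\|$ for the distance from $\xi$ to the nearest integer.

\begin{lem}\label{parity}
Let $p\geq5$ be a prime, $t=\lfloor p/4\rfloor,$ and $s$ a positive integer with $s-1<p/9.$ Put $J=\{s,s+1,\ldots,t\}.$ Then
$$
S(r)=\sum_{j\in J}\langle rj\rangle
$$
takes both even and odd values as $r$ runs through the integers prime to $p.$
\end{lem}
\begin{proof}
Suppose that the parity of $S(r)$ is constant. Write $p=4t+1+2\kappa$ with $\kappa\in\{0,1\},$ and put
$$
n=t-s+1,\qquad c=s+t,\qquad d=p-c=2t+n+2\kappa.
$$
The hypothesis on $s$ gives
\begin{equation}\label{st}
9s\leq4t+11,\quad\mbox{that is,}\quad 9n\geq5t-2.
\end{equation}
So $1\leq n\leq t.$ Since $S(1)+S(-1)=np,$ the number $n$ is even. Hence $c$ is odd and $d$ is even. We shall show that $n/d$ is very close to a fraction whose denominator is a power of $2,$ and also to one whose denominator is a power of $3.$

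\emph{Step 1.} For a positive integer $E$ prime to $p,$ let $M(E)$ be the number of pairs $(h,j)$ with
$$
0<h<E,\qquad j\in J,\qquad Ej\equiv hc\pmod p.
$$
Choose $r$ with $rc\equiv E\pmod p.$ For given $j,$ the admissible $h$ form a progression (possibly empty) with difference $p$ from $\langle rj\rangle$ to $E-\langle r(c-j)\rangle.$ Their number is $(E+p-\langle rj\rangle-\langle r(c-j)\rangle)/p.$ As $j\mapsto c-j$ permutes $J,$ we get
$$
2S(r)=n(E+p)-pM(E).
$$
The case $E=1$ shows that one value of $S$ is even, so all are. Since $S(1)=nc/2,$ it follows that
\begin{equation}\label{four}
4\mid n,\qquad 4\mid M(E)\quad\mbox{for all $E$ prime to $p$}.
\end{equation}

\emph{Step 2.} We claim that $3\mid d.$ Let $\varepsilon_E\in\{0,1\}$ be the number of $j\in J$ with $Ej\equiv c\pmod p.$ As $c$ is odd, $\varepsilon_2=0.$ The symmetry $(h,j)\mapsto(E-h,c-j)$ gives $M(3)=2\varepsilon_3$ and $M(6)=2\varepsilon_3+2\varepsilon_6.$ So $\varepsilon_3=\varepsilon_6=0$ by \eqref{four}.

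If $3\mid c,$ then $c/3\notin J,$ so $c\leq3s-3.$ This means $t\leq2s-3,$ and \eqref{st} gives $9s\leq8s-1,$ which is absurd. If $3\mid c+p,$ then $(c+p)/6$ is an integer. It lies in $J,$ because $n\geq4$ gives $6s\leq c+p\leq s+5t+3\leq6t.$ This contradicts $\varepsilon_6=0.$ Hence $c\equiv p\not\equiv0\pmod3,$ as claimed.

Let $2^\mu$ and $3^\nu$ be the exact powers of $2$ and $3$ dividing $d,$ so that $\mu,\nu\geq1.$ Put $\tau=n/d.$ By \eqref{st} and $4\leq n\leq t$ we have $3n\leq d\leq(23n+14)/5<6n.$ Thus
\begin{equation}\label{tau}
1/6<\tau\leq1/3.
\end{equation}

\emph{Step 3.} Let $w$ be a positive divisor of $d,$ let $\ell\in\{2,3\},$ and put
$$
N_\ell(w)=\#\{j\in J:\ \ell j\equiv c\pmod w\}.
$$
Take $E=\ell d/w.$ Since $c\equiv-d\pmod p,$ the congruence in Step 1 says that $\ell j+hw=kp$ for an integer $k.$ The condition $0<h<E$ becomes $\ell j<kp<\ell p-\ell(c-j).$ Both $\ell j$ and $\ell(c-j)$ lie in $(0,p),$ so this means $1\leq k\leq\ell-1.$ As $p\equiv c\pmod w,$ we get
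$$
M(\ell d/w)=\sum_{k=1}^{\ell-1}\#\{j\in J:\ \ell j\equiv kc\pmod w\}.
$$
For $\ell=3$ the map $j\mapsto c-j$ shows that the two terms are equal. By \eqref{four},
\begin{equation}\label{N}
4\mid N_2(w),\qquad 2\mid N_3(w).
\end{equation}

\emph{Step 4.} The numbers $2j-c$ with $j\in J$ are the odd integers in $(-n,n).$ So for odd $w,$ the number of odd integers in $(0,n/w)$ is $N_2(w)/2,$ which is even. Also $n/w$ is not an odd integer. Hence $\|n/(4w)\|<1/4.$ Taking $w=d/(2^\mu3^l),$ we get
$$
\|3^l2^{\mu-2}\tau\|<1/4\qquad(0\leq l\leq\nu).
$$
If $\|\xi\|<1/4$ and $\|3\xi\|<1/4,$ then $\|3\xi\|=3\|\xi\|.$ Therefore
\begin{equation}\label{two}
\|2^{\mu-2}\tau\|<\frac{1}{4\cdot3^\nu}.
\end{equation}

\emph{Step 5.} The numbers $d/2-(3j-c)$ with $j\in J$ run from $-n/2+1+\kappa$ to $5n/2-2+\kappa$ in steps of $3.$ So they are exactly the integers congruent to $c$ modulo $3$ in $[-n/2,5n/2],$ and neither endpoint is among them.

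Let $1\leq l\leq\mu$ and $w=d/(2^l3^\nu).$ Then $w\mid d/2$ and $3\nmid w.$ Choose $\sigma=\pm1$ with $\sigma w\equiv c\pmod3,$ and put
$$
Z_l=\frac{\sigma n}{2w}=\sigma2^{l-1}3^\nu\tau.
$$
The sign $\sigma$ alternates with $l,$ so $Z_{l+1}=-2Z_l.$ Write the multiples of $w$ as $\sigma hw.$ We see that $N_3(w)$ is the number of integers $h\equiv1\pmod3$ between $-Z_l$ and $5Z_l,$ and that neither endpoint is such an integer. Thus $N_3(w)=|F(Z_l)|,$ where
$$
F(Z)=\left\lfloor\frac{5Z-1}{3}\right\rfloor-\left\lfloor\frac{-Z-1}{3}\right\rfloor,
$$
and $Z_l$ is not a jump of $F.$ We have $F(0)=0$ and $F(Z+3)=F(Z)+6.$ In $[0,3)$ the function jumps by $1$ at $\frac15,\frac45,\frac75,\frac{13}5$ and by $2$ at $2.$ By \eqref{N}, every $Z_l$ therefore lies in one of the sets
$$
I_0=\left(-\tfrac25,\tfrac15\right)+3\Z,\qquad I_1=\left(\tfrac45,\tfrac75\right)+3\Z.
$$
In particular $\|Z_l\|<2/5.$

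Let $l<\mu.$ If $Z_l\in I_0,$ then $Z_{l+1}\in(-\frac25,\frac45)+3\Z,$ so $Z_{l+1}\in I_0.$ If $Z_l\in I_1,$ then $Z_{l+1}\in(\frac15,\frac75)+3\Z,$ so $Z_{l+1}\in I_1.$ In both cases $\|Z_{l+1}\|=2\|Z_l\|.$ Hence
\begin{equation}\label{three}
\|3^\nu\tau\|=2^{1-\mu}\|Z_\mu\|<\frac{4}{5\cdot2^\mu}.
\end{equation}

\emph{Step 6.} Put $D=2^\mu3^\nu.$ By \eqref{two}, $D\tau$ is at distance less than $1$ from a multiple of $4\cdot3^\nu.$ By \eqref{three}, it is at distance less than $4/5$ from a multiple of $2^\mu.$ These two multiples are even and differ by less than $2.$ So they are equal, and divisible by $D.$ It follows that $\|\tau\|<4/(5D)\leq2/15,$ contrary to \eqref{tau}.
\end{proof}

\begin{lem}\label{square}
If $p\geq5$ is a prime and $v\neq0,1$ is an integer, then $|g_p(v)|$ is not a square.
\end{lem}
\begin{proof}
We use \eqref{gamma}, where now $y\geq5.$ Let $\mathfrak p$ be the prime of $K$ above $p.$ It is generated by $\eta_j-2,$ and also by $\eta_j-\eta_k$ for $j\neq k.$ We have
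$$
\gamma_j\equiv1\pmod{\mathfrak p},\qquad \eta_j\gamma_j\equiv2\pmod y,\qquad \eta_j\gamma_j-\eta_k\gamma_k=y(\eta_j-\eta_k).
$$
So the $\gamma_j$ are non-zero and pairwise coprime.

Suppose that $|g_p(v)|$ is a square. Then $(\gamma_1)$ is the square of an ideal. Since $\gamma_1\equiv1\pmod4,$ the extension $K(\sqrt{\gamma_1})/K$ is unramified at every finite place. Hence for every unit $\epsilon$ of $K$ the Hilbert symbol $(\epsilon,\gamma_1)$ is trivial at every finite place. By the product formula, the number of real places at which both $\epsilon$ and $\gamma_1$ are negative is even.

The real places are given by $\eta_1\mapsto\eta_j,$ and $\gamma_j<0$ if and only if
$$
0<\cos(2\pi j/p)<1-1/y.
$$
Let $s$ be the least positive integer with $\cos(2\pi s/p)<1-1/y.$ As $1-1/y\geq4/5>\cos(2\pi/9),$ we have $s-1<p/9.$ So the $j$ with $\gamma_j<0$ form a set $J$ as in Lemma \ref{parity}.

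For odd $r>0$ prime to $p,$ take the cyclotomic unit $\epsilon=\sum_{|k|<r/2}e^{2\pi ik/p}.$ Its $j$th conjugate is $\sin(\pi rj/p)/\sin(\pi j/p),$ which has sign
$$
(-1)^{\lfloor rj/p\rfloor}=(-1)^{j+\langle rj\rangle}.
$$
Therefore $S(r)\equiv S(1)\pmod2.$ Every non-zero class modulo $p$ contains such an $r,$ so this contradicts Lemma \ref{parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution $(79,5,3,1,5)$ has $m=1$ and $y=1^2+2^2.$ For every other solution Lemma \ref{red} gives the assertions on $y$ and $q^*,$ together with $|g_p(v)|=q^m.$ By Lemma \ref{square}, $m$ is odd.
\end{proof}

\section{Fixed $p$}
We use the following consequence of theorems of Baker and of Schinzel and Tijdeman \cite[Chapters 6 and 10]{ST}. If $f\in\Q[T]$ has at least two simple roots, then $f(T)=Z^k$ has only finitely many integer solutions $(T,Z,k)$ with $|Z|>1$ and $k\geq3.$

\begin{lem}\label{fixp}
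For a fixed odd prime $p,$ the number of primes $q\leq X$ that occur in a solution of \eqref{1} is $O_p(\sqrt X).$
\end{lem}
\begin{proof}
Let $p>3.$ By Lemma \ref{red} and the result just quoted, only finitely many solutions have $m\geq3.$ None has $m=2.$ For $m=1$ there are $O_p(X^{1/(p-1)})$ integers $v$ with $|g_p(v)|\leq X.$

Let $p=3$ and $q>3.$ As $2L_3=3b^2-a^2,$ the two factors in \eqref{aL} are coprime. So $q^m=(3b^2-1)/2$ or $q^{2m}=3b^2\pm2.$ Exponents of $q$ greater than $2$ give finitely many solutions. The exponent $2$ gives Pell equations, with $O(\log X)$ solutions. The exponent $1$ gives $O(\sqrt X)$ solutions.
\end{proof}

For $p=5$ all exponents $m>1$ can be excluded.

\begin{thm}\label{five}
Every solution of \eqref{1} with $p=5$ has $m=1.$ Apart from $(79,5,3,1,5),$ it satisfies $y=v^2+(v-1)^2$ and $q=20v^2(v-1)^2-1$ for some integer $v\geq2.$
\end{thm}
\begin{proof}
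By \eqref{gamma}, $g_5(v)=1-5(y-1)^2.$ So by Lemma \ref{red} we have to show that $q^m+1=5(y-1)^2$ forces $m=1.$ Bennett and Skinner \cite[Theorem 1.1]{BS} proved that $A^m+B^m=5C^2$ has no solution in non-zero pairwise coprime integers if $m\geq4.$ By Theorem \ref{main}, only $m=3$ is left. In that case $(5(q+1),25(y-1))$ is a point on
$$
\mathcal E:\ Y^2=X(X^2-15X+75)=(X-5)^3+125.
$$

We carry out a descent via the $2$-isogenous curve $\mathcal E':Y^2=X(X^2+30X-75).$ On $\mathcal E$ the possible classes of $X$ modulo squares are $1,3,5,15,$ and torsion points give $1$ and $3.$ The class $5$ would require $W^2=5(U^4-3U^2V^2+3V^4)$ with $\gcd(U,V)=1,$ which is impossible modulo $25.$ On $\mathcal E'$ torsion points give the classes $1$ and $-3,$ and the other cosets are represented by $\pm5$ and $-1.$ The equations $W^2=5(\pm U^4+6U^2V^2\mp3V^4)$ are impossible modulo $25,$ and $W^2=-U^4+30U^2V^2+75V^4$ is impossible modulo $9.$ So $\mathcal E$ has rank $0.$ As $125$ is a cube but not a square, the torsion group of this Mordell curve has order $2.$ Hence $y=1,$ a contradiction.
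\end{proof}
\begin{rem}
For $p=3$ an odd exponent $m>1$ does occur with $q\neq3.$ Indeed $g_3(v)=6v^2-6v+1$ and $g_3(195)=61^3.$
\end{rem}

\section{Fixed $q$}
The equation $g_p(v)=(q^*)^m$ has the trivial solution $v=m=0,$ so it is solvable modulo every integer prime to $q.$ Theorem \ref{main} removes this obstacle. We say that an odd prime $r$ \emph{excludes} the odd number $e$ if
$$
g_e(v)\equiv-1\pmod r
$$
has no solution $v\in\Z.$ Since $m$ is odd, Lemma \ref{red} gives the following.

\begin{lem}\label{test}
In a solution of \eqref{1} with $p>3$ and $q>3,$ no odd prime factor of $q^*+1$ excludes $p.$
\end{lem}

\begin{thm}\label{explicit}
Let $p>3.$ Then \eqref{1} has no solution with $q\equiv\pm9\pmod{20}.$ Its only solutions with $q<100$ are $(79,5,3,1,5)$ and $(3,5,79,1,5).$
\end{thm}
\begin{proof}
We have $z^5\equiv z\pmod5$ for all $z\in\Z[i].$ So $g_p(v)\equiv g_1(v)=1\pmod5$ if $p\equiv1\pmod4,$ and $g_p(v)\equiv g_3(v)\equiv1,2$ or $3\pmod5$ otherwise. Thus $5$ excludes every $p.$ If $q\equiv\pm9\pmod{20},$ then $5\mid q^*+1,$ and the first assertion follows.

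Let $q<100.$ For $p=5$ apply Theorem \ref{five}. For $p\geq7$ the congruence $q^*\equiv1\pmod{4p}$ leaves
$$
(q,p)=(29,7),\ (89,11),\ (53,13),\ (67,17),\ (43,11),\ (83,7).
$$
The first two have $q\equiv9\pmod{20}.$ In the next two $p\equiv1\pmod4$ and $q^*\equiv3\pmod5,$ but $3^m\not\equiv1\pmod5$ for odd $m.$ For $(43,11)$ use Lemma \ref{test} with $r=3,$ since $g_{11}(v)\equiv g_3(v)\equiv1\pmod3.$ For $(83,7)$ use $r=41.$ Here $g_7(v)=8-7y(y-2)^2,$ so
$$
2(g_7(v)+1)\equiv-7\bigl((2v-1)^2-6\bigr)\bigl((y+10)^2-26\bigr)\pmod{41},
$$
and neither $6$ nor $26$ is a square modulo $41.$
\end{proof}

Using many primes $r$ in Lemma \ref{test} leads to the following result, in which $p=3$ is allowed.

\begin{thm}\label{density}
The number of primes $q\leq X$ for which \eqref{1} has a solution is $o(X/\log X)$ as $X\to\infty.$
\end{thm}

We need three lemmas. The first is a special case of a theorem of Corvaja and Zannier \cite[Theorem 2]{CZ}.

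\begin{lem}\label{cz}
Let $r$ be a prime. Let $U,V\in\overline{\F}_r(T)$ have non-zero derivatives and be multiplicatively independent modulo constants. Suppose that their zeros and poles form a set of three points of the projective line. Then the number of points at which $U=V=1$ is at most
$$
\max\left\{3(2\deg U\deg V)^{1/3},\ 12\deg U\deg V/r\right\}.
$$
\end{lem}

If $r\equiv3\pmod4,$ then $\Z[i]/(r)=\F_{r^2},$ so whether $r$ excludes $e$ depends only on $e$ modulo $r^2-1.$ In the next proof, the division into small, middle and large orders, with Lemma \ref{cz} for the middle range, follows the work of Bourgain, Gamburd and Sarnak \cite{BGS} on Markoff triples.

\begin{lem}\label{local}
There is a set $\mathcal R$ of primes $r\equiv3\pmod4,$ which omits only $O(R^{4/5})$ such primes up to $R,$ with the following property. Let $r\in\mathcal R$ and $N=r^2-1.$ Let $k\leq r^{1/20}$ be a divisor of $N$ with $4\mid k,$ and let $e_0$ be prime to $k.$ Then $r$ excludes at least one third of the classes $e\in(\Z/N\Z)^*$ with $e\equiv e_0\pmod k.$
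\end{lem}
\begin{proof}
For $\delta=\pm1$ consider the following lines in $\F_{r^2}=\F_r[i],$ neither of which contains $0$:
$$
\mathcal L=\{1-v+\delta iv:\ v\in\F_r\},\qquad \mathcal L'=\{u+iv:\ u,v\in\F_r,\ u+v=-1\}.
$$
If $\delta=\delta_e$ and $z\in\mathcal L$ corresponds to $v,$ then $g_e(v)\equiv-1\pmod r$ means that $z^e\in\mathcal L'.$ By \eqref{sym} this never holds for $z=1$ or $z=\delta i.$ We call these two points trivial.

\emph{Small orders.} Suppose that a non-trivial $z\in\mathcal L$ has order $D.$ Let $\mathfrak r$ be a prime above $r$ in the $4D$th cyclotomic field. Lift $z$ and $\bar z=z^r$ to $D$th roots of unity $A$ and $B.$ Then $\mathfrak r$ divides
$$
(1-\delta i)A+(1+\delta i)B-2.
$$
This number is not zero. Otherwise its first two terms, of modulus $\sqrt2,$ would be $1\pm i,$ and $z$ would be trivial. Its norm has absolute value at most $5^{4D},$ so it has $O(D)$ prime factors. There are $2D^2$ triples $(\delta,A,B).$ Summing over $D\leq R^{1/5},$ we find only $O(R^{4/5})$ primes $r\leq R$ for which, for some $\delta,$ there is a non-trivial point of order at most $r^{1/5}.$ Let $\mathcal R$ consist of all other sufficiently large primes $r\equiv3\pmod4.$

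Now let $r\in\mathcal R$ and $\delta=\delta_{e_0}.$ Choose $e$ uniformly at random among the classes in the statement. Below, $o(1)$ refers to $r\to\infty$ and is uniform in $k$ and $e_0.$ If $z$ has order $D,$ then $z^e$ is uniformly distributed on
$$
\Omega_z=\{z^j:\ \gcd(j,D)=1,\ j\equiv e_0\pmod{\gcd(k,D)}\},
$$
and $|\Omega_z|\geq\varphi(D)/k\geq Dr^{-1/20-o(1)}.$ Let $P_z=|\Omega_z\cap\mathcal L'|/|\Omega_z|$ be the probability that $z^e\in\mathcal L'.$

\emph{Middle orders.} Write either line as $\{z_0+z_1T:T\in\F_r\}.$ The polynomials $z(T)=z_0+z_1T$ and $\bar z(T)=\bar z_0+\bar z_1T$ have distinct roots. For $D\mid N$ put $D_1=\gcd(D,r-1)$ and $D_2=\gcd(D,r+1),$ so that $D_1D_2\leq2D.$ At a point of order $D,$ both $U=(z\bar z)^{D_1}$ and $V=(z/\bar z)^{D_2}$ take the value $1.$ By Lemma \ref{cz}, each line has $O(D^{1/3}+D/r)$ points of order $D.$ All elements of $\Omega_z$ have the same order as $z.$ So the sum of $P_z$ over the points $z\in\mathcal L$ of order $D$ is
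$$
\ll r^{1/20+o(1)}\left(D^{-1/3}+Dr^{-2}\right).
$$
For $r^{1/5}<D\leq r^{7/4}$ this is at most $r^{-1/60+o(1)}.$ As $N$ has $r^{o(1)}$ divisors, all these orders together contribute $o(1)$ to $\sum_zP_z.$

\emph{Large orders.} Every element of $\F_{r^2}\setminus\F_r$ is a quotient of two points of $\mathcal L'$ in exactly one way. So for a non-trivial character $\chi$ of $\F_{r^2}^*,$
$$
\Bigl|\sum_{z\in\mathcal L'}\chi(z)\Bigr|^2=r-\sum_{w\in\F_r^*}\chi(w)\leq r.
$$
Hence $|C\cap\mathcal L'|=r|C|/N+O(\sqrt r)$ for every coset $C$ of a subgroup of $\F_{r^2}^*.$ By M\"obius inversion, the indicator function of $\Omega_z$ is a signed sum of $r^{o(1)}$ indicator functions of cosets. For $D>r^{7/4}$ we get
$$
P_z=r/N+O\bigl(r^{-6/5+o(1)}\bigr)=(1+o(1))/r.
$$

Altogether, the expected number of roots of $g_e(v)+1$ in $\F_r$ is $\sum_{z\in\mathcal L}P_z\leq1+o(1).$ Each single $P_z$ is $o(1),$ so $v=1/2$ is a root with probability $o(1).$ By \eqref{sym} the other roots come in pairs. Thus a root exists with probability at most $1/2+o(1),$ which is less than $2/3$ for large $r.$
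\end{proof}

For an odd prime $p$ put
$$
W(p)=\prod_{\substack{r\in\mathcal R,\ r<p\\ r\text{ excludes }p}}\left(1-\frac1r\right).
$$

\begin{lem}\label{conv}
The series $\sum_pW(p)/p$ converges.
\end{lem}
\begin{proof}
Fix a large $T_1\geq4^{20},$ and put
$$
T_{j+1}=T_j^{400},\qquad \mathcal B_j=\mathcal R\cap(T_j,T_j^9],\qquad \sigma_j=\sum_{r\in\mathcal B_j}\frac1r.
$$
Since $\frac12\log9>1,$ Mertens' theorem for the progression $3\pmod4$ lets us assume that $\sigma_j\geq1$ for all $j.$ Let $P$ be large, and let $H$ be the largest index with $T_H^{40}\leq P.$ Then $H\gg\log\log P.$

Put $\theta_r(e)=1$ if $r$ excludes $e,$ and $\theta_r(e)=0$ otherwise. We have $\exp(-\xi)\leq1-\xi/2$ for $0\leq\xi\leq1.$ So for $p>P,$
\begin{equation}\label{W}
W(p)\leq\prod_{j=1}^H\exp\Bigl(-\sum_{r\in\mathcal B_j}\frac{\theta_r(p)}{\sigma_jr}\Bigr)
\leq\prod_{j=1}^H\sum_{r\in\mathcal B_j}\frac{1-\theta_r(p)/2}{\sigma_jr}.
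\end{equation}
The right-hand side is a weighted mean, with weights independent of $p,$ of the products
$$
\Phi(p)=\prod_{j=1}^H\bigl(1-\theta_{r_j}(p)/2\bigr),\qquad r_j\in\mathcal B_j.
$$

Fix $r_1,\ldots,r_H$ and put $M_j=4\prod_{l\leq j}(r_l^2-1).$ By induction $M_{j-1}\leq T_j^{1/20}$ and $M_j\leq T_j^{19}.$ Let $e$ be uniformly distributed in $(\Z/M_H\Z)^*.$ The class of $e$ modulo $M_{j-1}$ determines the first $j-1$ factors of $\Phi(e).$ Given this class, $e$ is uniform modulo $r_j^2-1$ among the units in one class modulo $k=\gcd(M_{j-1},r_j^2-1).$ Here $4\mid k$ and $k\leq r_j^{1/20}.$ By Lemma \ref{local}, the conditional mean of the $j$th factor is at most $5/6.$ So the mean of $\Phi(e)$ is at most $(5/6)^H.$

Since $M_H\leq\sqrt P,$ the Brun--Titchmarsh inequality shows that each reduced class modulo $M_H$ contains $O(P/(\varphi(M_H)\log P))$ primes of $(P,2P].$ Together with \eqref{W} this gives
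$$
\sum_{P<p\leq2P}\frac{W(p)}p\ll\frac{(5/6)^H}{\log P}\ll\frac1{(\log P)^{1+c_0}}
$$
for a constant $c_0>0.$ Summing over the powers of $2$ for $P$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Fix $0<\varepsilon<1/2$ and $P_0>3,$ and let $X$ be large. We may disregard the primes $q\leq X^\varepsilon.$ By Lemma \ref{fixp}, the solutions with $p\leq P_0$ account for $O_{P_0}(\sqrt X)$ primes $q\leq X.$ In every other solution $q^*=1+kp$ with $0<|k|\leq2X/p,$ by Theorem \ref{main}. The implied constants below are absolute.

Suppose first that $p>X^{1-\varepsilon}.$ Then $|k|\leq2X^\varepsilon.$ For given $k,$ the upper bound sieve \cite[Theorem 2.2]{HR} shows that there are $O(X/(\varphi(|k|)\log^2X))$ primes $p\leq2X/|k|$ for which $|1+kp|$ is prime. Summing over $k,$ we get $O(\varepsilon X/\log X)$ primes $q.$

Now fix $p$ with $P_0<p\leq X^{1-\varepsilon}.$ For every prime $r\leq X^\varepsilon$ not dividing $2p,$ we have $1+kp\not\equiv0\pmod r.$ If $r$ excludes $p,$ then also $2+kp\not\equiv0\pmod r,$ by Lemma \ref{test}. By the same sieve bound, the number of possible $k$ is
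$$
\ll\frac Xp\prod_{r\leq X^\varepsilon}\Bigl(1-\frac1r\Bigr)\prod_{\substack{r\leq X^\varepsilon\\ r\text{ excludes }p}}\Bigl(1-\frac1r\Bigr)
\ll\frac{X}{\varepsilon^2\log X}\cdot\frac{W(p)}{p}.
$$
In the last step we used $\prod_{X^\varepsilon<r\leq X}(1-1/r)^{-1}\ll1/\varepsilon.$

So if $Q(X)$ denotes the number of primes counted in the theorem, then
$$
\limsup_{X\to\infty}\frac{Q(X)\log X}{X}\ll\varepsilon+\frac1{\varepsilon^2}\sum_{p>P_0}\frac{W(p)}p.
$$
By Lemma \ref{conv} the sum tends to $0$ as $P_0\to\infty.$ Letting then $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
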